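\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsopn}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\smallskip\noindent{\bf #1.}\rm}{\hspace*{\fill} $\Box$\medskip}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tY}{\widetilde Y}

\title{Borg's theorem for matrix Dirac operators\\ on a finite interval:\\ the sharp number of spectra}
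\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a Dirac operator on $(0,1)$ with $r\times r$ matrix blocks from eigenvalues alone, without norming matrices. The known uniqueness theorems use a number of spectra of order $r^2$. We prove that, for almost every choice of self-adjoint boundary conditions at one endpoint, $3r$ spectra determine every summable potential, even if finitely many eigenvalues are unknown. In this form the number $3r$ is sharp. We also show that $2r$ spectra are free coordinates near the zero potential, and that $3r$ spectra suffice for matrix Sturm--Liouville operators under a bound on the mean of the potential.
\end{abstract}

\section{Introduction}

In 1946, G.~Borg \cite{Borg} proved that two spectra determine the potential of a scalar Sturm--Liouville operator. For $2\times2$ Dirac systems, the problem by two spectra was solved in \cite{GD} and, for summable potentials, in \cite{AHM}. Parts of three or more spectra of a scalar operator were considered in \cite{dRGS}, \cite{Horvath}.

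For potentials with values in $r\times r$ matrices, there is a complete theory when the eigenvalues are supplemented by norming matrices. It is due to D.~Chelkak and E.~Korotyaev \cite{CK} and Ya.~Mykytyuk and N.~Trush \cite{MT} for Sturm--Liouville operators, and to Ya.~Mykytyuk and D.~Puyda \cite{MP}, \cite{Puyda} for Dirac operators.

Much less is known when only eigenvalues are given. Borg-type theorems for systems were proved by M.~Malamud \cite{Mal1}, \cite{Mal2} and C.-T.~Shieh \cite{Shieh}. They recover the Weyl matrix entry by entry and use a number of spectra of order $r^2$; for example, $r(r+1)/2+1$ spectra for a real symmetric Sturm--Liouville potential. We know of no bound of smaller order that is valid for all potentials.

The purpose of this paper is to find how many spectra are needed for the operators of \cite{MP}. A Dirac potential consists of $2r^2$ functions and a spectrum consists of $r$ sequences, which suggests the answer $2r$. This is correct near the zero potential. For global uniqueness that does not depend on finitely many eigenvalues, the exact answer turns out to be $3r$.

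\subsection{Setting of the problem}

Let $M_r$ be the algebra of complex $r\times r$ matrices, $I$ its unit, and $J:=\diag(I,-I)$. We write $(A;B)$ for the block column with entries $A$, $B$. For $p=1,2$, let $\fQ_p$ be the space of \emph{potentials}
$$
Q=\begin{pmatrix}0&q_1\\q_2&0\end{pmatrix},\qquad q_1,q_2\in L_p((0,1),M_r).
$$
A potential is self-adjoint if $q_2=q_1^*$. For a unitary $U\in M_r$, let $T_{Q,U}$ be the operator generated by
$$
\frac1iJ\frac{d}{dx}+Q,\qquad y_1(0)=y_2(0),\quad y_1(1)=Uy_2(1).
$$
Its spectrum is discrete and is denoted by $\sigma(Q,U)$. The operators of \cite{MP} correspond to $U=I$ and self-adjoint $Q\in\fQ_2$.

Given a family $\cU=(U_1,\dots,U_m)$, we ask whether the sets $\sigma(Q,U_k)$, $k=1,\dots,m$, determine $Q$. The words ``almost every'' refer to the Haar measure on $m$-tuples of unitary matrices.

\subsection{Main results}

The principal result is the following theorem.

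\begin{theorem}\label{Th1}
For almost every family $(U_1,\dots,U_m)$ the following holds.
\begin{itemize}
\item[$(i)$] Let $m\ge3r$ and $Q,\tQ\in\fQ_1$. If $\sigma(Q,U_k)$ and $\sigma(\tQ,U_k)$ differ by a finite set for each $k$, then $Q=\tQ$.
\item[$(ii)$] Let $m<3r$. Then every neighbourhood of zero in $\fQ_2$ contains self-adjoint $Q\ne\tQ$ such that $\sigma(Q,U_k)$ and $\sigma(\tQ,U_k)$ differ by a finite set for each $k$.
\end{itemize}
\end{theorem}

In $(i)$ the potentials need not be small or self-adjoint, and the family does not depend on them. The families in question are singled out by a finite rank test.

We call $U\in M_r$ \emph{simple} if it has $r$ distinct eigenvalues. An \emph{eigentriple} $(u,c,d)$ of $U$ consists of a number, a column and a row such that $Uc=uc$, $dU=ud$ and $dc=1$. For an $M_r$-valued polynomial $P$, let $P\langle U\rangle\in\mathbb C^r$ be the vector of the numbers $dP(u)c$, one for each eigenvalue.

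\begin{definition}
For a family $\cU$ of simple matrices, let $L_N$ be the linear mapping
$$
L_NP:=(P\langle U_1\rangle,\dots,P\langle U_m\rangle)\in\mathbb C^{mr}
$$
on the $M_r$-valued polynomials of degree less than $N$. We say that $\cU$ is $N$-sampling if $L_N$ is injective.
\end{definition}

We show in Proposition \ref{Prop} that, for $N=2,3$, almost every family of $Nr$ unitary matrices is $N$-sampling. Thus Theorem \ref{Th1}$(i)$ is contained in the next statement.

\begin{theorem}\label{Th2}
Let $\cU$ be an $N$-sampling family of unitary matrices, and let $Q,\tQ\in\fQ_1$. Assume that, for some $\delta>0$ and every $k$,
$$
\dist(\lambda,\sigma(\tQ,U_k))=O(e^{-\delta\Re\lambda})
\quad\text{as }\Re\lambda\to+\infty,\ \lambda\in\sigma(Q,U_k).
$$
If $N=3$, then $Q=\tQ$. The same is true for $N=2$ provided that $Q$ and $\tQ$ coincide near $x=1$.
\end{theorem}

Let the $U_k$ be simple and unitary. We write $\alpha=(k,u)$, where $u=e^{2i\theta}$, $\theta\in[0,\pi)$, is an eigenvalue of $U_k$ with unit eigenvector $v$. The eigenvalues for $Q=0$ are
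$$
\lambda_\nu^0:=\theta+\pi n,\qquad\nu=(\alpha,n),\quad n\in\mathbb Z.
$$
For small $Q\in\fQ_2$, the eigenvalues $\lambda_\nu(Q)$ are labelled in the same way (see Lemma \ref{Lem4}). They admit the following local description.

\begin{theorem}\label{Th3}
Let $\cU$ be a $2$-sampling family of $2r$ unitary matrices. Then $Q\mapsto(\lambda_\nu(Q)-\lambda_\nu^0)$ is a biholomorphic mapping between neighbourhoods of zero in $\fQ_2$ and $\ell_2$, and self-adjoint potentials correspond to real sequences.

Hence, for $m<2r$ and almost every family, each small self-adjoint potential lies on an infinite-dimensional manifold of self-adjoint potentials with the same $m$ spectra.
\end{theorem}

The uniqueness argument also applies to Sturm--Liouville operators. For $q\in L_1((0,1),M_r)$ and $H\in M_r$, let $\Sigma(q,H)$ be the spectrum of the problem
$$
-y''+qy=\lambda^2y,\qquad y'(0)=0,\quad y'(1)+Hy(1)=0.
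$$

\begin{theorem}\label{Th4}
For every $R>0$ there are Hermitian matrices $H_1,\dots,H_{3r}$ with the following property. If $\|\int_0^1q\|\le R$, $\|\int_0^1\widetilde q\|\le R$, and the sets $\Sigma(q,H_k)$ and $\Sigma(\widetilde q,H_k)$ differ by a finite set for each $k$, then $q=\widetilde q$.
\end{theorem}

The proof of Theorem \ref{Th2} follows the scheme
$$
\text{spectra}\ \xrightarrow{\text{Lemma \ref{Lem2}}}\ W\ \xrightarrow{\text{Lemma \ref{Lem5}}}\ G\ \xrightarrow{\text{Lemma \ref{Lem6}}}\ \text{contradiction}.
$$
Here $W$ is a Wronskian that vanishes identically only if $Q=\tQ$. Each common eigenvalue imposes one linear condition on $W$, and these conditions depend on the unknown potentials. The main step is to pass to a nonzero limit $G$ of normalized translates of $W$. The conditions on $G$ involve only the unperturbed operators.

The function $G$ has exponential type $2$. On a lattice of step $\pi$, the three frequencies $-2$, $0$, $2$ cannot be told apart, and this is the origin of the number $3r$.

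Such Wronskians are classical in the scalar case; see \cite{Horvath} and the references there. Limits of translates were introduced into sampling theory by Beurling \cite{Beurling}. Our choice of the translates uses the device of Ekeland \cite{Ekeland}, and Lemma \ref{Lem6} is a form of multichannel sampling \cite{Papoulis}.

\begin{remark}\rm
Rank-one changes of the boundary condition cannot do better than $r^2+1$ spectra. Let $U_1=I$ and $\Ran(U_k-I)=\mathbb Cb_k$ for $k\ge2$. The $k$th spectrum is determined by the first one (with multiplicities) and by $b_k^*\mathfrak m b_k$, where $\mathfrak m$ is the Weyl function at $x=1$. If $m\le r^2$, there is a Hermitian $w\ne0$ with $b_k^*wb_k=0$ for all $k\ge2$. Replace one norming matrix $I$ of the zero potential by $I+\varepsilon w$, with $\varepsilon$ small. By \cite[Theorem 1.1]{MP}, applied after the reflection $x\mapsto1-x$, the new data belong to a nonzero potential. It has the same $m$ spectra as the zero one.
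\end{remark}

\begin{remark}\rm
Two questions are not settled here. If all eigenvalues are given, our results place the number of spectra needed for almost every family between $2r$ and $3r$, and we do not find its exact value. Also, our lower bounds concern almost every family rather than every family.
\end{remark}

\section{Direct spectral analysis}

\subsection{Solutions and their Wronskians}

Let $Y(x)=Y_Q(x,\lambda)$ solve $Y'=iJ(\lambda-Q)Y$ with $Y(0)=I_{2r}$. Put
$$
Y(x,t):=Y(x)Y(t)^{-1},\quad \varphi_Q(x,\lambda):=Y(x)(I;I),\quad \psi_Q(x,\lambda):=(I,-I)Y(x)^{-1}.
$$
Note that $\Ran\varphi_Q=\ker\psi_Q$. Objects associated with $\tQ$ carry a tilde.

\begin{lemma}\label{Lem1}
\begin{itemize}
\item[$(i)$] If $Q\in\fQ_1$, then $\|Y(x,t)\|\le e^{\|Q\|_1}e^{|\Im\lambda||x-t|}$ and, uniformly in $x$ and $t$,
$$
Y(x,t)=e^{i\lambda J(x-t)}+o\bigl(e^{|\Im\lambda||x-t|}\bigr),\qquad|\lambda|\to\infty.
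$$
\item[$(ii)$] If $Q\in\fQ_2$ and $t\le x$, then the norm of $\lambda\mapsto Y(x,t)-e^{i\lambda J(x-t)}$ in $L_2(\mathbb R)$ is at most $C\|Q\|_2e^{\|Q\|_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $QJ=-JQ$, the $j$th Picard iterate for $t\le x$ equals
$$
\int_{t<x_1<\dots<x_j<x}(-iJQ(x_j))\cdots(-iJQ(x_1))\,e^{i\lambda J\tau}\,dx_1\dots dx_j,
$$
where $|\tau|\le x-t$ and $\tau-2x_1$ does not depend on $x_1$. The case $x<t$ is similar. Summation gives the bound in $(i)$. The asymptotics follows from the Riemann--Lebesgue lemma for $j=1$ and Gronwall's inequality. Plancherel's theorem in $x_1$ and Minkowski's inequality bound the $L_2$-norm of the iterate by $C\|Q\|_2\|Q\|_1^{j-1}/(j-1)!$, which gives $(ii)$.
\end{proof}

For $Q,\tQ\in\fQ_1$ set
$$
s_Q(\lambda):=(I,-U)\varphi_Q(1,\lambda),\qquad s^\flat_Q(\lambda):=\psi_Q(1,\lambda)(U;I),
$$
$$
W(\lambda):=\psi_{\tQ}(1,\lambda)\varphi_Q(1,\lambda).
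$$

\begin{lemma}\label{Lem2}
\begin{itemize}
\item[$(i)$] The set $\sigma(Q,U)$ is the zero set of $\det s_Q$, and also of $\det s_Q^\flat$. If $s_Q(\lambda)c=0$ and $ds^\flat_{\tQ}(\widetilde\lambda)=0$, then
$d\psi_{\tQ}(1,\widetilde\lambda)\varphi_Q(1,\lambda)c=0$.
\item[$(ii)$] If $0<a\le1$ and $Q=\tQ$ on $(a,1)$, then $\|W(\lambda)\|\le Ce^{2a|\Im\lambda|}$.
\item[$(iii)$] If $W\equiv0$, then $Q=\tQ$.
\end{itemize}
\end{lemma}

\begin{proof}
A number $\lambda$ is an eigenvalue if and only if the subspace $\Ran\varphi_Q(1,\lambda)=\ker\psi_Q(1,\lambda)$ meets $\Ran(U;I)=\ker(I,-U)$ nontrivially. In the second claim of $(i)$, the vector $\varphi_Q(1,\lambda)c$ lies in $\Ran(U;I)$, and $d\psi_{\tQ}(1,\widetilde\lambda)$ annihilates this subspace.

For $(ii)$, note that $\psi_{\tQ}\varphi_Q$ does not depend on $x\in[a,1]$, and apply Lemma \ref{Lem1} at $x=a$.

Statement $(iii)$ is a version of the uniqueness theorem for the Weyl function, and we recall the standard proof. Fix $x$ and consider the entire function $\Pi(\lambda):=Y(x,1)\tY(x,1)^{-1}$. Let $\Im\lambda\ge0$ and let $|\lambda|$ be large. The lower block $B$ of $\varphi_Q(1,\lambda)$ equals $e^{-i\lambda}(I+o(1))$, so we can form the solution
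$$
Z(x):=\bigl(Y(x,1)(I;0),\ \varphi_Q(x,\lambda)B^{-1}\bigr).
$$
Since $W\equiv0$, the matrices $\varphi_Q(1,\lambda)$ and $\varphi_{\tQ}(1,\lambda)$ have the same range. Hence $Z(1)=\widetilde Z(1)$ and $\Pi=Z(x)\widetilde Z(x)^{-1}$. By Lemma \ref{Lem1},
$$
Z(x)e^{i\lambda J(1-x)}=\begin{pmatrix}I&e^{2i\lambda x}I\\0&I\end{pmatrix}+o(1),
$$
and the same holds for $\widetilde Z$. Thus $\Pi=I_{2r}+o(1)$. For $\Im\lambda\le0$ we interchange the two blocks. By Liouville's theorem $Y(x,1)=\tY(x,1)$ for all $x$ and $\lambda$, and so $Q=\tQ$.
\end{proof}

\subsection{Operators with small potentials}

The results of this subsection are used only in Theorems \ref{Th1}$(ii)$ and \ref{Th3}.

Let $\cP$ be the Hilbert space of $2r\times r$ matrix functions $\int_{-1}^1e^{i\lambda t}K(t)\,dt$ with $K\in L_2(-1,1)$. Let $\cG$ be the corresponding space with $K\in W_2^1(-1,1)$. A function $G\in\cP$ belongs to $\cG$ if and only if
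\begin{equation}\label{Gpm}
\lambda G(\lambda)=e^{i\lambda}G_++e^{-i\lambda}G_-+G_0(\lambda)
\end{equation}
with constant $G_\pm$ and $G_0\in\cP$. Every triple with $G_++G_-+G_0(0)=0$ occurs.

Denote by $\fQ^1$ the space of potentials $V$ whose blocks $V_1$, $V_2$ belong to $W_2^1$, and put $F_Q:=\varphi_Q(1,\cdot)-\varphi_0(1,\cdot)$.

\begin{lemma}\label{Lem3}
The mapping $Q\mapsto F_Q$ is holomorphic from $\fQ_2$ to $\cP$, and the mapping $(Q,V)\mapsto F_{Q+V}-F_Q$ is holomorphic from $\fQ_2\times\fQ^1$ to $\cG$. The differential $dF(0)$ is an isomorphism of $\fQ_2$ onto $\cP$ and of $\fQ^1$ onto $\cG$. For $G=dF(0)V$ we have
\begin{equation}\label{ends}
2G_+=(-V_1(0);V_2(1)),\qquad2G_-=(V_1(1);-V_2(0)).
\end{equation}
\end{lemma}

\begin{proof}
The values at a fixed $\lambda$ are holomorphic in the potentials. By Appendix \ref{App}(b), it is enough to check local boundedness. For the first mapping this is Lemma \ref{Lem1}.

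Let $\tQ=Q+V$. Integrating the derivatives of $\tY(1,x)Y(x)$ and $\tY(1,x)V(x)Y(x)$ and using $VJ=-JV$, we get
\begin{multline*}
2\lambda(\tY(1)-Y(1))=V(1)Y(1)-\tY(1)V(0)\\
-\int_0^1\tY(1,x)\bigl[V'+iJ(\tQ V+VQ)\bigr](x)\,Y(x)\,dx.
\end{multline*}
Replace all fundamental matrices on the right by the unperturbed ones. By Lemma \ref{Lem1}, the error is an entire function of type at most $1$ whose norm in $L_2(\mathbb R)$ is locally bounded in $(Q,V)$. After the replacement, the term with $V'$ becomes $\int_0^1e^{i\lambda J(1-2x)}V'(x)\,dx$. The other terms are linear combinations of $e^{\pm i\lambda}$, because $\tQ V+VQ$ is block diagonal. This gives (\ref{Gpm}) with locally bounded terms.

The remaining claims follow from the formula
$$
dF(0)Q=\Bigl(-i\int_0^1e^{i\lambda(1-2x)}q_1(x)\,dx;\ \ i\int_0^1e^{i\lambda(2x-1)}q_2(x)\,dx\Bigr).
$$
\end{proof}

For $f=(f_1;f_2)$ with $f_1,f_2\in M_r$, put
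\begin{equation}\label{Uf}
U^f:=U(I+f_2)-f_1.
\end{equation}
If $U$ is simple and $f$ is small, each eigentriple of $U$ extends to a holomorphic eigentriple $(u^f,c^f,d^f)$ of $U^f$. For $F\in\cP$ and $f(\lambda):=e^{i\lambda}F(\lambda)$ we have
\begin{equation}\label{pencil}
e^{i\lambda}(I,-U)\bigl(\varphi_0(1,\lambda)+F(\lambda)\bigr)=e^{2i\lambda}-U^{f(\lambda)}.
\end{equation}

\begin{lemma}\label{Lem4}
Let $\cU$ be a family of simple unitary matrices. For $F$ in a small ball of $\cP$, the zeros of the determinants of (\ref{pencil}) with $U=U_k$ are simple. They can be labelled as $\lambda_\nu(F)$ so that $F\mapsto(\lambda_\nu(F)-\lambda_\nu^0)\in\ell_2$ is holomorphic and vanishes at $0$. Moreover, for $G\in\cP$,
\begin{equation}\label{dlambda}
d\lambda_\nu(F)G=-\frac{d^f(I,-U_k)e^{i\lambda}G(\lambda)c^f}{2ie^{2i\lambda}+d^f(I,-U_k)f'(\lambda)c^f},
\end{equation}
where $\lambda=\lambda_\nu(F)$ and the eigentriple is taken at $f=f(\lambda)$.
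\end{lemma}

\begin{proof}
Fix $k$, and surround the corresponding points $\lambda_\nu^0$ by disjoint discs of the same small radius. Outside the discs,
$$
\|(e^{i\lambda}-e^{-i\lambda}U_k)^{-1}\|\le Ce^{-|\Im\lambda|},
$$
while $\|F(\lambda)\|\le C\|F\|e^{|\Im\lambda|}$ everywhere. By Rouch\'e's theorem, for small $F$ there is one simple zero in each disc and there are no others.

In a disc, the least singular value of $e^{i\lambda}-e^{-i\lambda}U_k$ is comparable to $|\lambda-\lambda_\nu^0|$. Hence $|\lambda_\nu-\lambda_\nu^0|\le C\|F(\lambda_\nu)\|$, and the second claim follows from Appendix \ref{App}(a),(b). Formula (\ref{dlambda}) is the first variation of a simple zero.
\end{proof}

In particular, the eigenvalues of $T_{Q,U_k}$ for small $Q\in\fQ_2$ are the numbers $\lambda_\nu(Q):=\lambda_\nu(F_Q)$.

\section{Sampling families}

Here we collect the finite-dimensional facts on which the counts $2r$ and $3r$ rest.

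\begin{proposition}\label{Prop}
For almost every family of $m$ unitary matrices, and for almost every family of $m$ Hermitian matrices, the following holds.
\begin{itemize}
\item[$(i)$] If $m=2r$, then $L_2$ is bijective.
\item[$(ii)$] If $m=3r$, then $L_3$ is bijective.
\item[$(iii)$] If $m=3r-1$, then $L_3$ is surjective. Moreover, there is a polynomial $P_0^0+zP_1^0+z^2w$ in $\ker L_3$ such that the mapping
\begin{equation}\label{subm}
(f,P_0,P_1)\mapsto\Bigl(\bigl(P_0+zP_1+z^2(I+f_2)^{-1}w\bigr)\langle U_k^f\rangle\Bigr)_{k=1}^m
\end{equation}
has a surjective differential at $(0,P_0^0,P_1^0)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to one example.} The families of simple complex matrices form a connected complex manifold, on which the eigentriples are locally holomorphic. The set where $L_N$ does not have full rank is analytic. If it is a proper subset, its complement is connected, and $\ker L_3$ has local holomorphic bases there. The maximal minors of the differential in $(iii)$ are polynomials on $\ker L_3$. Hence the set where they all vanish identically is analytic as well.

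Unitary families and Hermitian families form maximally real submanifolds, so they meet a proper analytic subset in a null set. It is therefore enough to give one complex family in each case.

\emph{Step 2: the first $2r$ matrices.} Let $Z=\diag(\zeta_1,\dots,\zeta_r)$ be simple. Put $U_1=Z$ and $U_k=Z+\kappa X_k$ for $2\le k\le2r$. The $j$th entry of $P\langle Z\rangle$ is $P_{jj}(\zeta_j)$. The $j$th entry of $\kappa^{-1}(P\langle Z+\kappa X\rangle-P\langle Z\rangle)$ is holomorphic at $\kappa=0$, where by first-order perturbation theory it equals
$$
X_{jj}P'_{jj}(\zeta_j)+\sum_{l\ne j}\frac{P_{jl}(\zeta_j)X_{lj}+X_{jl}P_{lj}(\zeta_j)}{\zeta_j-\zeta_l}.
$$
This expression involves the $2r-1$ entries of $X$ that lie in the $j$th row or column. For generic $X_2,\dots,X_{2r}$, the corresponding $2r-1$ vectors are linearly independent for each $j$. We fix such a choice.

The system $P\langle U_k\rangle=0$, $k\le2r$, written with the above difference quotients, then takes at $\kappa=0$ the form
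$$
P_{jl}(\zeta_j)=P_{jl}(\zeta_l)=0\quad(j\ne l),\qquad P_{jj}(\zeta_j)=P_{jj}'(\zeta_j)=0.
$$
Its solutions of degree at most $2$ are the polynomials $(z-Z)w(z-Z)$, $w\in M_r$. In particular, $L_2$ is bijective for small $\kappa\ne0$, which proves $(i)$.

From now on we take only $f=(Zf_2;f_2)$, so that
$$
(Z+X)^f=Z+X(I+f_2).
$$
The preceding argument applies to the matrices $U_k^f$ when $f_2$ is small. It gives a unique polynomial $P_{\kappa,f,w}$ of degree at most $2$, with coefficient $(I+f_2)^{-1}w$ at $z^2$, such that $P_{\kappa,f,w}\langle U_k^f\rangle=0$ for $k\le2r$. This polynomial is linear in $w$ and holomorphic in $(\kappa,f_2)$ near zero, and
$$
P_{0,f,w}=(z-Z)(I+f_2)^{-1}w(z-Z).
$$

\emph{Step 3: the remaining matrices.} Put $U_{2r+l}=Z+\eta A_l$. For an eigentriple $(u,c,d)$ of $U_{2r+l}^f$ we have
$$
d(u-Z)=\eta\,dA_l(I+f_2),\qquad(u-Z)c=\eta A_l(I+f_2)c.
$$
Hence $dP_{0,f,w}(u)c=\eta^2dA_lwA_l(I+f_2)c$. Let first $\kappa\to0$ and then $\eta\to0$. The vectors $\eta^{-2}P_{\kappa,f,w}\langle U_{2r+l}^f\rangle$ converge, together with their derivatives in $(f_2,w)$, to
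$$
R_l(f_2,w):=\diag\bigl(A_lwA_l(I+f_2)\bigr),
$$
where $\diag$ now denotes the vector of diagonal entries. Put $R:=(R_l)_l$.

Thus $(ii)$ follows if $R(0,\cdot)$ is injective for some $A_1,\dots,A_r$. Likewise, $(iii)$ follows if, for some $A_1,\dots,A_{r-1}$, the mapping $R(0,\cdot)$ is surjective and its kernel contains a matrix $w$ for which $\partial R/\partial f_2$ is surjective at $(0,w)$. These properties persist under small perturbations of $R$; in the second case, surjectivity of $R(0,\cdot)$ ensures that its kernel moves continuously.

\emph{Step 4: the choice of $A_l$.} Let $e_1,\dots,e_r$ be the standard row vectors, and let $\mathbf 1$ be the column of ones. Put $A_l=I+t\mathbf 1e_l$ with large $t>0$. Then
\begin{equation}\label{Al}
(A_lwA_l)_{jj}=\begin{cases}w_{jj}+tw_{lj},&j\ne l,\\(1+t)\bigl(w_{ll}+t\sum_iw_{li}\bigr),&j=l.\end{cases}
\end{equation}
After normalization, these functionals tend as $t\to\infty$ to $w_{lj}$ $(j\ne l)$ and $\sum_iw_{li}$. So $R(0,\cdot)$ is bijective if $l$ runs from $1$ to $r$, and surjective if $l$ runs from $1$ to $r-1$. This proves $(ii)$. For $r=1$ statement $(iii)$ follows from $(i)$, so let $r\ge2$.

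Consider the row $\Delta:=(1,\dots,1,t+3-r)$. Let $w$ be the matrix whose $j$th row is $(1+t^{-1})e_j-t^{-1}\Delta$ for $j<r$ and whose last row is $(t+3-r)e_r$. By (\ref{Al}), the matrices $N_l:=A_lwA_l$, $l<r$, have zero diagonal.

The rows of $A_lw$ are $(1+t^{-1})(e_j+te_l-\Delta)$ for $j<r$, and $(t+3-r)e_r+(t+1)e_l-\Delta$ for $j=r$. Hence $A_lw-(1+t^{-1})I$ has rank at most $2$. Also, $t^{-1}A_lw$ tends to the matrix with rows $e_l-e_r$ for $j<r$ and $e_l$ for $j=r$, whose nonzero eigenvalues are $e^{\pm i\pi/3}$. So for large $t$ all eigenvalues of $A_lw$, and thus of $wA_l$, have positive real part. It follows that the operator $X\mapsto XwA_l+A_lwX$ is invertible, that is, the mapping $A\mapsto AwA$ is locally invertible at $A_l$.

Keeping $w$ fixed, we can therefore perturb the $A_l$ so that $N_1,\dots,N_{r-1}$ become any nearby matrices with zero diagonal. We choose them so that, for each $j$, their $j$th rows are linearly independent. Then $f_2\mapsto(\diag N_lf_2)_{l<r}$ is surjective, and $R(0,\cdot)$ is still surjective. This proves $(iii)$.
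\end{proof}

\section{Inverse spectral problem}

\subsection{Two lemmas on entire functions}

The first lemma produces a nonzero limit at infinity from a function that may decay very fast.

\begin{lemma}\label{Lem5}
Let $W\not\equiv0$ be an entire $M_r$-valued function with $\|W(\lambda)\|\le Ce^{\tau|\Im\lambda|}$. Then there are integers $n_j\to+\infty$ and numbers $b_j>0$ with $\log b_j=o(n_j)$ such that $b_j^{-1}W(\pi n_j+\lambda)$ converges locally uniformly to a function $G\not\equiv0$ with $\|G(\lambda)\|\le e^{\tau|\Im\lambda|}$.
\end{lemma}

\begin{proof}
We may assume that $C=1$. The function $p(x):=-\log\|W(x)\|$ is non-negative on $\mathbb R$, and $\int p(x)(1+x^2)^{-1}dx<\infty$ by Appendix \ref{App}(a). Since $\int^\infty(x\log x)^{-1}dx=\infty$, we have
$$
\liminf_{x\to+\infty}\frac{p(x)\log x}{x}=0.
$$
So we can choose $X_j\to+\infty$ and $\varepsilon_j>0$ with
$$
p(X_j)\le\tfrac12\varepsilon_jX_j,\qquad\varepsilon_j\log X_j\to0.
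$$

Let $x_j$ minimize $p(x)+\varepsilon_j|x-X_j|$ on $\mathbb R$. Comparison with $x=X_j$ gives $x_j\ge X_j/2$ and $p(x_j)\le\varepsilon_jX_j$. Comparison with $x=x_j+t$ gives $p(x_j)-p(x_j+t)\le\varepsilon_j|t|$.

Put $b_j:=\|W(x_j)\|$ and $W_j(\lambda):=b_j^{-1}W(x_j+\lambda)$. Then $\log b_j=o(x_j)$, $\|W_j(0)\|=1$, and, since $p\ge0$,
$$
\log\|W_j(t)\|\le\varepsilon_j\min(|t|,X_j),\qquad t\in\mathbb R.
$$
The Poisson integral of $\min(|t|,X_j)$ is $O(\log X_j)$ uniformly on bounded sets. Hence, by Appendix \ref{App}(a),
$$
\log\|W_j(\lambda)\|\le\tau|\Im\lambda|+o(1)
$$
locally uniformly in $\mathbb C$. By Montel's theorem, a subsequence of $W_j$ converges to a function of norm $1$ at the origin. It remains to write $x_j=\pi n_j+\xi_j$ with $\xi_j\in[0,\pi)$ and to pass to a subsequence along which $\xi_j$ converges.
\end{proof}

\begin{lemma}\label{Lem6}
Let $\cU$ be an $N$-sampling family of unitary matrices. Let $G$ be entire, with $\|G(\lambda)\|\le Ce^{\tau|\Im\lambda|}$ for some $\tau<N$. If $v^*G(\theta+\pi n)v=0$ for all $\alpha$ and all $n\in\mathbb Z$, then $G\equiv0$.
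\end{lemma}

\begin{proof}
Let $\chi\not\equiv0$ be the Fourier transform of a function in $C_0^\infty(\tau-N,N-\tau)$. Then $\chi G=\int_{-N}^Ne^{i\lambda t}g(t)\,dt$ with smooth $g$. Put $P_t(z):=\sum_{l=0}^{N-1}g(t+2l)z^l$. Since $e^{2i\theta}=u$,
$$
0=v^*(\chi G)(\theta+\pi n)v=\int_{-N}^{2-N}e^{i\pi nt}e^{i\theta t}\,v^*P_t(u)v\,dt,\qquad n\in\mathbb Z.
$$
Hence $L_NP_t=0$ for all $t\in(-N,2-N)$. So $g=0$, and $G\equiv0$.
\end{proof}

\subsection{The number of spectra: the sufficiency part}

\begin{proof}[Proof of Theorem \ref{Th2}]
Suppose that $Q\ne\tQ$. By Lemma \ref{Lem2}, $W\not\equiv0$, and in both cases of the theorem $\|W(\lambda)\|\le Ce^{\tau|\Im\lambda|}$ with $\tau<N$. Take $n_j$, $b_j$ and $G$ from Lemma \ref{Lem5}.

Fix $\alpha=(k,u)$ and let $U=U_k$. By Lemma \ref{Lem1}, as $n\to\infty$, both $(-1)^ns_Q(\pi n+\lambda)$ and $(-1)^{n+1}s^\flat_{\tQ}(\pi n+\lambda)$ converge locally uniformly to $e^{i\lambda}-e^{-i\lambda}U$. By Hurwitz's theorem there are $\lambda_n\in\sigma(Q,U)$ with $\lambda_n=\theta+\pi n+o(1)$. By assumption there are $\widetilde\lambda_n\in\sigma(\tQ,U)$ with $\widetilde\lambda_n-\lambda_n=O(e^{-\delta n})$ as $n\to+\infty$.

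Choose a unit column $c_n$ and a unit row $d_n$ such that
$$
s_Q(\lambda_n)c_n=0,\qquad d_ns^\flat_{\tQ}(\widetilde\lambda_n)=0.
$$
Since $u$ is a simple eigenvalue, we can adjust their phases so that $c_n\to v$ and $d_n\to v^*$. The functions $\varphi_Q(1,\lambda)$ and $\partial_\lambda\psi_{\tQ}(1,\lambda)$ are bounded in horizontal strips. So Lemma \ref{Lem2}$(i)$ yields
$$
d_nW(\lambda_n)c_n=O(e^{-\delta n}).
$$

Put $n=n_j+l$ with fixed $l\in\mathbb Z$, divide by $b_j=e^{o(n_j)}$, and let $j\to\infty$. We obtain $v^*G(\theta+\pi l)v=0$. As $\alpha$ and $l$ are arbitrary, Lemma \ref{Lem6} gives $G\equiv0$, a contradiction.
\end{proof}

Theorem \ref{Th1}$(i)$ follows from Theorem \ref{Th2} and Proposition \ref{Prop}$(ii)$.

\subsection{The number of spectra: the necessity part}

We construct two potentials whose eigenvalues agree to order $1/n$ because of the values of their difference at the endpoints. The remaining discrepancy is removed by perturbing both potentials at once.

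\begin{proof}[Proof of Theorem \ref{Th1}$(ii)$]
By Fubini's theorem it suffices to consider $m=3r-1$ and a unitary family as in Proposition \ref{Prop}$(iii)$.

\emph{Step 1: the leading term.} For small $f$ and $2r\times r$ matrices $G_\pm$, put
$$
\Xi_\alpha(f,G_+,G_-):=d^f(I,-U_k)(u^fG_++G_-)c^f,\qquad\Xi:=(\Xi_\alpha)_\alpha.
$$
By (\ref{Uf}), $d^fU_k=d^f(u^f+f_1)(I+f_2)^{-1}$. Hence $\Xi_\alpha=d^fP^f(u^f)c^f$, where, in terms of the blocks of $G_\pm$,
$$
P^f(z)=zG_{+,1}+G_{-,1}-(z+f_1)(I+f_2)^{-1}(zG_{+,2}+G_{-,2}).
$$
The coefficient at $z^2$ is $(I+f_2)^{-1}w$ with $w=-G_{+,2}$. For fixed $f$ and $G_+$, the other two coefficients are in affine bijection with $G_-$. So, for fixed $G_+$, the mapping $(f,G_-)\mapsto\Xi$ is (\ref{subm}) in other coordinates.

If $G=dF(0)V$ with self-adjoint $V\in\fQ^1$, then by (\ref{ends})
$$
2P^0(z)=V_1(1)+z\bigl(V_1(0)^*-V_1(0)\bigr)-z^2V_1(1)^*.
$$
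These are all the polynomials of degree at most $2$ for which $P(z)/z$ is skew-Hermitian on the unit circle. They form a real form of the domain of $L_3$. On it the functionals $v^*P(u)v/(iu)$ are real, so its intersection with $\ker L_3$ is a real form of $\ker L_3$. The condition in Proposition \ref{Prop}$(iii)$ is the nonvanishing of some polynomial on $\ker L_3$, and so it holds at a nonzero real point.

We can therefore fix a self-adjoint $V^0\ne0$ such that $G^0:=dF(0)V^0$ has the following properties: $\Xi(0,G_+^0,G_-^0)=0$, and the differential $\Xi'$ of $\Xi$ with respect to $(f,G_-)$ at this point is surjective.

\emph{Step 2: the weighted variation of the eigenvalues.} From now on $|n|\ge2$. Let $\cT$ be the Hilbert space of sequences $x_\nu=x_\alpha^\infty+x_\nu'$ with $x^\infty\in\mathbb C^{mr}$ and $x'\in\ell_2$. For small $F\in\cP$ and $G\in\cG$, put
$$
h_\nu(F,G):=\pi n\,d\lambda_\nu(F)G.
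$$
Let $g(\lambda):=e^{i\lambda}G_0(\lambda)$. By (\ref{Gpm}) and (\ref{dlambda}),
\begin{equation}\label{h}
h_\nu(F,G)=\rho_\nu(F)\,\Xi_\alpha\bigl(f(\lambda_\nu),G_+,G_-+g(\lambda_\nu)\bigr),
\end{equation}
where $\lambda_\nu=\lambda_\nu(F)$, and $\rho_\nu(F)$ is $-\pi n/\lambda_\nu$ divided by the denominator in (\ref{dlambda}).

By Lemma \ref{Lem4} and Appendix \ref{App}(a), the sequences $f(\lambda_\nu)$, $g(\lambda_\nu)$ and $\rho_\nu+(2iu)^{-1}$ are locally bounded in $\ell_2$. Hence $h$ is holomorphic with values in $\cT$, and
\begin{equation}\label{hinf}
h_\alpha^\infty=-(2iu)^{-1}\Xi_\alpha(0,G_+,G_-).
\end{equation}
In particular, $h(0,G^0)\in\ell_2$.

\emph{Step 3: the differential of $h$.} We claim that the range of $dh(0,G^0)$, together with the sequences supported in $|n|<n_0$, spans $\cT$ for some $n_0$.

Differentiate (\ref{h}) in a direction $(\dot F,\dot G)$ with $\dot G_\pm=0$. Recall that $\Xi(0,G_+^0,G_-^0)=0$, that $\rho_\nu(0)\to-(2iu)^{-1}$, and that $G_0^0$ and its derivative tend to zero along $\mathbb R$. So the result is the sum of
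\begin{equation}\label{main}
-(2iu)^{-1}\,\Xi'_\alpha\bigl[e^{i\lambda}\dot F(\lambda),\,e^{i\lambda}\dot G_0(\lambda)\bigr]\big|_{\lambda=\theta+\pi n}
\end{equation}
and of bounded operators into $\ell_2$ multiplied by sequences that tend to zero. The latter terms are compact.

Write $e^{i\lambda}(\dot F,\dot G_0)=\int_0^2e^{i\lambda t}K(t)\,dt$. Then (\ref{main}) is, up to a constant factor, the sequence of Fourier coefficients of $e^{i\theta t}\Xi'_\alpha[K(t)]$ on $(0,2)$. Since $\Xi'$ is surjective, (\ref{main}) maps the space of all $K\in L_2$ onto $\ell_2$. The only restriction on $K$ is $\dot G_0(0)=0$, which has finite codimension.

Thus the range of $dh(0,G^0)$ contains a closed subspace of finite codimension in $\ell_2$. Such a subspace has a complement consisting of finitely supported sequences. Finally, the components (\ref{hinf}) take all values as $G$ varies, because $L_3$ is surjective. The claim follows.

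\emph{Step 4: solution of the nonlinear equation.} For $(\varepsilon,Q,V)$ near $(0,0,V^0)$ in $\mathbb C\times\fQ_2\times\fQ^1$, put
$$
\Theta(\varepsilon,Q,V):=\int_0^1h\bigl(F_{Q+t\varepsilon V},\,dF(Q+t\varepsilon V)V\bigr)\,dt.
$$
By Lemma \ref{Lem3} and Step 2, $\Theta$ is holomorphic with values in $\cT$. For $\varepsilon\ne0$,
$$
\Theta_\nu=\frac{\pi n}{\varepsilon}\bigl(\lambda_\nu(Q+\varepsilon V)-\lambda_\nu(Q)\bigr).
$$
So $\Theta$ is real for real $\varepsilon$ and self-adjoint $Q$, $V$.

The differential of $(Q,V)\mapsto(F_Q,dF(Q)V)$ at $(0,V^0)$ is triangular with invertible diagonal entries. Hence the differential $D$ of $\Theta(0,\cdot,\cdot)$ at $(0,V^0)$ has the same range as $dh(0,G^0)$.

Let $\Pi_j$ be the quotient mapping of $\cT$ by the sequences supported in $|n|<j$. By Step 3, the operators $\Pi_jD$ are surjective for $j\ge n_0$, with a constant of openness independent of $j$. The same is true of their restrictions to self-adjoint potentials and real sequences. Moreover, $\Pi_j\Theta(0,0,V^0)\to0$ as $j\to\infty$.

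Fix a small $\rho<\|V^0\|$, then a large $j$, and then a small real $\varepsilon\ne0$. By Appendix \ref{App}(c), there is a self-adjoint pair $(Q,V)$ within distance $\rho$ of $(0,V^0)$ such that $\Pi_j\Theta(\varepsilon,Q,V)=0$. Then $V\ne0$, and the potentials $Q$ and $\tQ:=Q+\varepsilon V$ satisfy $\lambda_\nu(Q)=\lambda_\nu(\tQ)$ for $|n|\ge j$. By Lemma \ref{Lem4}, each of them has only finitely many other eigenvalues. Both are as small as we please.
\end{proof}

\subsection{Local description of the spectra: proof of Theorem \ref{Th3}}

\begin{proof}
Write $e^{i\lambda}F(\lambda)=\int_0^2e^{i\lambda t}(K_1(t);K_2(t))\,dt$. By (\ref{dlambda}),
$$
d\lambda_\nu(0)F=-\frac1{2iu}\int_0^2e^{i\pi nt}e^{i\theta t}\,v^*\bigl(K_1(t)-uK_2(t)\bigr)v\,dt.
$$
Since $L_2$ is bijective, this is an isomorphism of $\cP$ onto $\ell_2$. Lemmas \ref{Lem3} and \ref{Lem4} and the inverse function theorem give the first claim.

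We have $T_{Q,U}^*=T_{Q^*,U}$, so $\lambda_\nu(Q^*)=\overline{\lambda_\nu(Q)}$. By local injectivity, the sequence is real if and only if $Q=Q^*$.

By Proposition \ref{Prop}$(i)$, almost every family with $m<2r$ extends to a $2$-sampling family of $2r$ unitary matrices. It remains to fix the first $m$ spectra and to vary the others.
\end{proof}

\subsection{Sturm--Liouville operators: proof of Theorem \ref{Th4}}

\begin{proof}
Take a Hermitian $3$-sampling family $K_1,\dots,K_{3r}$. The mapping that sends $\xi\in M_r$ to the eigenvalues of the matrices $K_k+\xi$ is holomorphic near zero. Its differential at zero is $L_1$, which is injective. Choose $\rho>0$ so that, on the ball $\|\xi\|<\rho$, this mapping is injective, the eigenvalues of each $K_k+\xi$ stay in disjoint discs, and the family $(K_k+\xi)$ is $3$-sampling. Put $H_k:=(R/\rho)K_k$.

Let $\varphi$ and $\psi$ solve
$$
-\varphi''+q\varphi=\lambda^2\varphi,\qquad-\psi''+\psi\widetilde q=\lambda^2\psi,
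$$
with value $I$ and derivative $0$ at $x=0$. The function
$$
W(\lambda):=(\psi\varphi'-\psi'\varphi)(1,\lambda)=\int_0^1\psi(q-\widetilde q)\varphi\,dx
$$
is entire, and $\|W(\lambda)\|\le Ce^{2|\Im\lambda|}$.

The sets $\Sigma(q,H)$ and $\Sigma(\widetilde q,H)$ consist of those $\lambda^2$ for which $(\varphi'+H\varphi)(1,\lambda)$ and $(\psi'+\psi H)(1,\lambda)$, respectively, are singular. If $c$ and $d$ are right and left null vectors of these two matrices at the same $\lambda$, then $dW(\lambda)c=0$.

Put $\omega:=\frac12\int_0^1q$ and $\widetilde\omega:=\frac12\int_0^1\widetilde q$. In horizontal strips, $\varphi(1,\lambda)=I\cos\lambda+o(1)$ and $\varphi'(1,\lambda)=-I\lambda\sin\lambda+\omega\cos\lambda+o(1)$, and similarly for $\psi$. Hence at $x=1$ and $\lambda=\pi n+\mu/(\pi n)$ we have, locally uniformly in $\mu$,
$$
(-1)^n(\varphi'+H\varphi)\to H+\omega-\mu,\qquad(-1)^n(\psi'+\psi H)\to H+\widetilde\omega-\mu.
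$$
By Hurwitz's theorem, each eigenvalue $\mu$ of $H_k+\omega$ yields points $\lambda_n=\pi n+\mu_n/(\pi n)$ with $\mu_n\to\mu$ and $\lambda_n^2\in\Sigma(q,H_k)$. For large $n$ also $\lambda_n^2\in\Sigma(\widetilde q,H_k)$, so $\mu$ is an eigenvalue of $H_k+\widetilde\omega$. The choice of $\rho$ now gives $\omega=\widetilde\omega$.

Thus, for each eigentriple $(\mu,c,d)$ of each $H_k+\omega$, there are $c_n\to c$ and $d_n\to d$ with $d_nW(\lambda_n)c_n=0$.

Suppose that $W\not\equiv0$, and take $n_j$, $b_j$ and $G$ from Lemma \ref{Lem5}. Fix $l\in\mathbb Z$ and put $n=n_j+l$. Let $A_j+B_j\zeta+C_j\zeta^2$ be the Taylor polynomial of $b_j^{-1}W(\pi n+\zeta)$ at $\zeta=0$. The remainder is $O(|\zeta|^3)$ uniformly in $j$. Hence the polynomial
$$
P_j(\mu):=A_j+\frac{\mu}{\pi n}B_j+\frac{\mu^2}{(\pi n)^2}C_j
$$
satisfies $d_nP_j(\mu_n)c_n=O(n^{-3})$ for all $3r^2$ eigentriples.

These functionals converge to the components of $L_3$ for the $3$-sampling family $(H_k+\omega)$. So the coefficients of $P_j$ are $O(n^{-3})$, and $A_j,B_j,C_j\to0$. Thus $G$ has a zero of order at least $3$ at each point $\pi l$. The entire function $G(\lambda)/\sin^3\lambda$ is then bounded and tends to zero as $\Im\lambda\to\infty$. Hence $G\equiv0$, a contradiction.

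So $W\equiv0$. Since also $\psi\widetilde\varphi'=\psi'\widetilde\varphi$, the matrices $\varphi'\varphi^{-1}$ and $\widetilde\varphi'\widetilde\varphi^{-1}$ coincide at $x=1$. After the reflection $x\mapsto1-x$, this means that the Weyl matrices of the two Neumann problems coincide. The Weyl matrix determines an arbitrary summable matrix potential \cite{Yurko}, and so $q=\widetilde q$.
\end{proof}

\appendix

\section{Entire functions and holomorphic mappings}\label{App}

We list the standard facts used above.

(a) Let $F\not\equiv0$ be an entire matrix function with $\|F(\lambda)\|\le Ce^{\tau|\Im\lambda|}$. Then $\log\|F(x)\|$ is integrable on $\mathbb R$ with weight $(1+x^2)^{-1}$. In each half-plane, $\log\|F(\lambda)\|-\tau|\Im\lambda|$ does not exceed the Poisson integral of $\log\|F(x)\|$.

If also $F\in L_2(\mathbb R)$, then $F$ is the Fourier transform of an $L_2$-function supported in $[-\tau,\tau]$, and for every $\rho>0$
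$$
\sum_{n\in\mathbb Z}\ \sup_{|\lambda-\pi n|\le\rho}\bigl(\|F(\lambda)\|^2+\|F'(\lambda)\|^2\bigr)\le C(\tau,\rho)\|F\|^2_{L_2(\mathbb R)}.
$$
See \cite{Levin} for the scalar statements; the matrix ones follow by applying them to $dFc$ with unit vectors $c$ and $d$.

(b) A locally bounded mapping from an open subset of a complex Banach space into a Hilbert space is holomorphic if its compositions with a total set of continuous linear functionals are holomorphic; cf.\ \cite[Appendix A]{PT}.

(c) Graves' theorem \cite{Graves}. Let $D$ be a bounded operator between Banach spaces that maps the unit ball onto a set containing the ball of radius $\gamma>0$. Let $\Theta$ be continuously differentiable on the ball $\|x-x_0\|\le\rho$, with $\|d\Theta-D\|\le\gamma/2$ there. Then $\Theta$ takes on this ball every value $y$ with $\|y-\Theta(x_0)\|<\gamma\rho/2$.

\end{document}
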